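\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Nd}{N_\downarrow}
\newcommand{\Nu}{N_\uparrow}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\bv}{\mathbf v}
\newcommand{\Gr}{\mathsf G}

\begin{document}
\title{Invariants encoded in pair correlations generically identify every eigenstate of a harmonically trapped few-fermion mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two flavours of fermions in a one-dimensional harmonic trap are considered, with arbitrary particle numbers, mass ratio and contact coupling. The mean squared distance between unlike atoms is insensitive to the centre of mass and has been proposed as a label of the internal eigenstates. We prove that it separates all of them once the contact force is supplemented by a generic pair potential, which may be arbitrarily weak and of arbitrarily short range. More strongly, the internal energies and the symmetry-allowed matrix elements of the invariants are then algebraically independent. As a result, the interspecies pair density identifies every eigenstate, including its centre-of-mass excitation. Up to an unavoidable symmetry, its time dependence determines every pure internal state and every mixed state on finitely many levels. Explicit examples show that the additional potential cannot be omitted in general.
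\end{abstract}

\section{Introduction}

Mixtures of a few ultra-cold fermions can be prepared with a fixed number of atoms and a tunable interaction, and their correlations can be recorded atom by atom \cite{Serwane,Wenz,Bergschneider,Review}. It is natural to ask how much of the quantum state such a record reveals. In a harmonic trap the centre of mass moves independently of the internal degrees of freedom, but both contribute to every image.

P\k{e}cak, Gajda and Sowi\'nski \cite{PGS} observed that the second moment $\cI$ of the distance between unlike atoms does not depend on the centre of mass. They computed it for low-lying states of up to four atoms and suggested using it to recognise the internal eigenstate. For the centre of mass they proposed a second quantity, built from all three pair densities. They expected the approach to be less informative for superpositions and mixed states. Whether different eigenstates really have different values of $\cI$ was not established.

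To decide this one has to exclude coincidences among infinitely many levels of a Hamiltonian that cannot be solved. Statements of this type are usually proved for generic operators. Generic simplicity of spectra goes back to Albert and Uhlenbeck \cite{Albert,Uhlenbeck}. Rational independence of eigenvalues and linear independence of squared eigenfunctions were obtained in \cite{Privat,Mason}. Recent work covers products of eigenfunctions \cite{Furst}, abstract bounded perturbations \cite{Chatzakou}, and finite symmetry groups, including many-particle Hamiltonians \cite{Morozov}. In these results the potential, metric or domain is varied freely in configuration space. For $N$ atoms this amounts to adding an $N$-body force, whereas a pair interaction offers only one function of one variable. Non-degenerate gaps are known for generic local Hamiltonians on finite lattices \cite{Huang}. Reconstruction of a state from the history of one observable has been analysed in finite dimensions \cite{DAlessandro,Merkel,Peruzzo}, where it relies on non-degeneracy conditions that must be checked for each system.

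Here we show that the pair interaction between unlike atoms is enough. For a generic short-range correction to the contact force, no polynomial relation with rational coefficients connects the internal energies and the allowed matrix elements of the invariants. This proves the labelling property suggested in \cite{PGS} for all levels, particle numbers and mass ratios. It also removes the need for same-species correlations and extends the method to non-stationary states. To our knowledge these statements are new. The main step is to show that a spectral identity valid for all pair potentials must also hold for local $N$-body potentials.

The paper is arranged as follows. Sec.~\ref{sec:model} defines the system and the invariants. In Sec.~\ref{sec:com} we remove the centre of mass and state the theorem. The passage from pair potentials to $N$-body potentials is made in Sec.~\ref{sec:method} and applied to the spectrum in Sec.~\ref{sec:spectrum}. In Sec.~\ref{sec:corr} we finish the proof and explain how states are read from the correlations. Sec.~\ref{sec:concl} summarises the results and their limits.

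\section{The model}\label{sec:model}

Consider $\Nd\ge1$ fermions of mass $1$ and $\Nu\ge1$ fermions of mass $\mu>0$, and put $N=\Nd+\Nu$. Both flavours feel the same trap frequency. In oscillator units the Hamiltonian is
\begin{equation}\label{eq:H}
\hat H=\sum_{i=1}^{\Nd}\Big[-\frac12\partial_{x_i}^2+\frac12x_i^2\Big]
+\sum_{j=1}^{\Nu}\Big[-\frac1{2\mu}\partial_{y_j}^2+\frac\mu2y_j^2\Big]
+\sum_{i,j}\big[g\,\delta(x_i-y_j)+w(x_i-y_j)\big],
\end{equation}
with $g\in\mathbb R$. The model of \cite{PGS} has $w=0$. We fix any range $r_0>0$ and take $w$ from the space $\mathcal W$ of smooth, real, even functions supported in $[-r_0,r_0]$, with the $C^\infty$ topology. A property is \emph{generic} if it holds on a countable intersection of open dense subsets of $\mathcal W$. By Baire's theorem such a set is dense, so it contains arbitrarily weak potentials.

Let $C(x,y)$ be the density of pairs of unlike atoms, normalised to $\Nd\Nu$. We use the quantities
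\begin{equation}\label{eq:inv}
\cI^{(m)}=\int C(x,y)f_m(x-y)\,dx\,dy,\qquad
f_1(r)=r,\quad f_2(r)=r^2,\quad f_m(r)=\cos mr\quad(m\ge3).
\end{equation}
All of them follow from the histogram of the distance $x-y$. The invariant of \cite{PGS} is $\cI=\cI^{(2)}$.

\section{The centre-of-mass frame}\label{sec:com}

Introduce the mass-weighted coordinates $(x_i,\sqrt\mu\,y_j)$, with unit vectors $e_i$ and $e'_j$. The centre of mass $R$ is an oscillator of mass $M=\Nd+\mu\Nu$ with quantum number $\nu_1$. The internal configurations $q$ form the subspace $X=\{R=0\}$ of dimension $N-1$, and
\[
x_i-y_j=v_{ij}\cdot q,\qquad v_{ij}=e_i-e'_j/\sqrt\mu\in X .
\]
The internal Hamiltonian and the operators corresponding to \eqref{eq:inv} are
\begin{equation}
\hat H_{\rm REL}=-\tfrac12\Delta+\tfrac12|q|^2+\sum_{i,j}\big[g\,\delta(v_{ij}\cdot q)+w(v_{ij}\cdot q)\big],
\qquad \hat\cI^{(m)}=\sum_{i,j}f_m(v_{ij}\cdot q).
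\end{equation}
The functions $1,\hat\cI^{(1)},\hat\cI^{(2)},\dots$ are a constant, a linear form, a quadratic form and trigonometric sums with distinct frequencies. They are therefore linearly independent, and by analyticity they remain so on every open set.

The non-zero scalar products of the $v_{ij}$ are
\begin{equation}\label{eq:gram}
v_{ij}\cdot v_{ij}=1+1/\mu,\qquad v_{ij}\cdot v_{ij'}=1,\qquad v_{ij}\cdot v_{i'j}=1/\mu\qquad(i\ne i',\ j\ne j').
\end{equation}
The elements of $\cR=\{\pm v_{ij}\}$ have integer coordinates in the basis $e_i,\ e'_j/\sqrt\mu$. This gives two facts.
\begin{itemize}
\item[(R1)] A sum of an odd number of elements of $\cR$ is non-zero, because its coordinates along the $e_i$ have an odd sum.
\item[(R2)] Let the numbers $\kappa_\alpha$ be rationally independent and let the $z_\alpha$ be integer combinations of elements of $\cR$. Then $\sum_\alpha\kappa_\alpha z_\alpha=0$ only if every $z_\alpha=0$.
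\end{itemize}

Let $G$ be the group of orthogonal maps of $X$ generated by permutations of like atoms and the inversion $q\to-q$. In the \emph{symmetric case} $\mu=1$, $\Nd=\Nu$ we also include the exchange of flavours $x\leftrightarrow y$. The group $G$ permutes $\cR$ and commutes with $\hat H_{\rm REL}$. On fermionic wave functions it acts by commuting involutions. We can thus choose real normalised eigenfunctions $\psi_a$, with energies $E_1\le E_2\le\dots$, each of which is multiplied by a sign under every element of $G$. The function $\hat\cI^{(1)}$ is odd under inversion and under flavour exchange, while the other $\hat\cI^{(m)}$ are $G$-invariant. We call
\[
\cI^{(m)}_{ab}=\langle\psi_a|\hat\cI^{(m)}|\psi_b\rangle
\]
\emph{allowed} if $\psi_a\hat\cI^{(m)}\psi_b$ is $G$-invariant. All other matrix elements vanish by symmetry.

We need two standard tools. First, the contact terms are infinitesimally form-bounded. Hence $\hat H_{\rm REL}$ has compact resolvent and form domain $Q=\{\psi\in H^1:|q|\psi\in L^2\}$, restricted to fermionic functions. Each $\hat\cI^{(m)}$ is a bounded form on $Q$. Isolated groups of eigenvalues and their spectral projections depend analytically on bounded perturbations \cite[Ch.~VII]{Kato}.

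Second, an eigenfunction that vanishes on an open set vanishes everywhere. Between the contact planes $v_{ij}\cdot q=0$ this is unique continuation for Schr\"odinger equations with locally bounded potentials \cite[Thm.~XIII.63]{RS}. If the function vanishes on one side of a face of a contact plane, its trace there is zero. The $\delta$ term then drops out, and the same theorem continues the zero across the face.

\begin{theorem}
Fix $\Nd,\Nu\ge1$, $\mu>0$, $g\in\mathbb R$ and $r_0>0$. For generic $w\in\mathcal W$ the spectrum of $\hat H_{\rm REL}$ is simple, and the energies $E_a$ together with all allowed matrix elements $\cI^{(m)}_{ab}$, $a\le b$, $m\ge1$, are algebraically independent over $\mathbb Q$. In particular, $\cI$ takes different values in different internal eigenstates.
\end{theorem}

\section{Method}\label{sec:method}

Fix $w=w_0$ and consider $H(V)=\hat H_{\rm REL}+V$. Here $V$ belongs to the space of bounded, continuous, real, $G$-invariant functions on $X$, with the supremum norm. Changes of $w$ form a subspace $\cV_2$. We study functions $\Phi(V)$ of two kinds:
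\begin{itemize}
\item[(A)] the sum $\sum_{j\le a<b\le j'}(E_a-E_b)^2$, on the open set $\mathcal O$ where $E_{j-1}<E_j$ and $E_{j'}<E_{j'+1}$ (with $E_0=-\infty$);
\item[(B)] a polynomial in the $E_a$ and $\cI^{(m)}_{ab}$, $a,b\le n$, that is unchanged by each substitution $\psi_a\to-\psi_a$, on the open set $\mathcal O$ where $E_1<\dots<E_{n+1}$.
\end{itemize}
Both are real-analytic on $\mathcal O$. Suppose that $\mathcal O$ contains the ball $\mathcal U=\{\|V\|_\infty<\rho\}$. We call a linear space $\cV$ of potentials \emph{null} if $\Phi=0$ on $\cV\cap\mathcal U$. For an open ball $B\subset X$, let $\cV_B$ consist of the $N$-body potentials $\sum_{\gamma\in G}A\circ\gamma$ with real $A\in C_c^\infty(B)$.

\begin{proposition}\label{prop:transfer}
There is a ball $B$, disjoint from the contact planes and from all $\gamma B$ with $1\ne\gamma\in G$, with the following property. If $\Phi$ vanishes for all $w$ near $w_0$, then $\cV_B$ is null.
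\end{proposition}

The proof fills the rest of this section. It combines three known ideas. A Jastrow factor converts pair terms into three-body terms \cite{Jastrow,Calogero}. A rapidly oscillating potential acts as a smooth effective one \cite{BLP,Duchene}. Finally, one can enlarge a set of available perturbations step by step, as in the saturation method of control theory \cite{Agrachev}.

By analyticity along lines, $\cV_2$ is null. By Zorn's lemma it lies in a maximal null space $\cV$, which is closed because $\Phi$ is continuous. We show that $\cV\supset\cV_B$.

\paragraph{Step 1: Jastrow factors.}
Let $V_k(s)\in\cV$ be polynomials in $s\in[0,1]$ with $V_k(0)=0$. Let $u_k(s)$ be real $G$-invariant functions, each with bounded derivatives. Suppose that for some integer $d\ge1$, uniformly in $s$ as $k\to\infty$,
\begin{equation}\label{eq:crit}
\|u_k\|_\infty\to0,\qquad
e^{2u_k}\Big(V_k-\tfrac12\Delta u_k-\tfrac12|\nabla u_k|^2\Big)\to s^dY ,
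\end{equation}
where $Y$ is bounded, continuous and $G$-invariant, and the second limit is in the norm of forms on $Q$. We claim that $Y\in\cV$.

Take $V\in\cV$ with $\|V\|_\infty<\rho/2$, and $s_0\in(0,1]$ with $s_0^d\|Y\|_\infty<\rho/2$. Write $H(V)=-\frac12\Delta+U$, the contact terms being included in $U$. For $\psi=e^{u_k}f$, integration by parts gives
\[
\langle\psi|H(V+V_k)|\psi\rangle=\int e^{2u_k}\Big[\tfrac12|\nabla f|^2+\Big(U+V_k-\tfrac12\Delta u_k-\tfrac12|\nabla u_k|^2\Big)|f|^2\Big].
\]
As a form in $f$, this converges in norm to the form of $H(V+s^dY)$. Likewise $\int e^{2u_k}|f|^2$ converges to $\|f\|^2$. Hence the eigenvalues converge, uniformly in $s$, and for simple levels the functions $f$ converge in $Q$. The matrix elements of $\hat\cI^{(m)}$ then converge too.

For large $k$ the whole path $V+V_k(s)$, $0\le s\le s_0$, therefore stays in $\mathcal O$, although $V_k$ is not small. Along this path $\Phi$ is analytic in $s$. It vanishes for small $s$ since $\cV$ is null, so it vanishes at $s_0$. In the limit, $\Phi(V+s_0^dY)=0$. This holds for all small $V\in\cV$ and $s_0>0$. By analyticity $\cV+\mathbb RY$ is null, and maximality gives $Y\in\cV$.

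To verify \eqref{eq:crit} we use finite sums $T(q,z)=\sum_pT_p(q)e^{ip\cdot z}$, whose coefficients are bounded with all their derivatives. We always evaluate them at $z=kq$, and write $\langle T\rangle=T_0$ for the mean. One integration by parts shows that $T-\langle T\rangle$ has form norm $O(1/k)$.

\paragraph{Step 2: frames.}
A \emph{frame} is a sequence $\bv=(v_1,\dots,v_l)$ of elements of $\cR$. Its Gram matrix is $\Gr(\bv)=(v_\alpha\cdot v_\beta)$, and $\bv\cdot q=(v_1\cdot q,\dots,v_l\cdot q)$. Test functions $F$ will be real elements of $C_c^\infty((0,r_0)^l)$. Thus $F(\bv\cdot q)$ and $F(-\bv\cdot q)$ have disjoint supports. We call a Gram matrix $\Gr$ \emph{available} if
\[
W_\Gr[F]=\sum_{\bv:\ \Gr(\bv)=\Gr}F(\bv\cdot q)\in\cV\qquad\text{for all }F .
\]
For $l=1$ these are even pair potentials, so the only $1\times1$ Gram matrix is available.

For rationally independent $\kappa_1,\dots,\kappa_l$ put $K(\bv)=\sum_\alpha\kappa_\alpha v_\alpha$. By (R2), $K(\bv)\ne0$, and $K(\bv)=\pm K(\bv')$ only if $\bv=\pm\bv'$.

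\paragraph{Step 3: separating Gram matrices.}
Let $l\ge2$ and let $c(\bv)$ be a real function of $\Gr(\bv)$. Suppose that $\sum_\bv c(\bv)F(\bv\cdot q)\in\cV$ for all $F$. We claim that every Gram matrix with $c\ne0$ is available.

With $K=K(\bv)$, take
\[
V_k=sk\sum_\bv c(\bv)F(\bv\cdot q)\cos(kK\cdot q),\qquad
u_k=-\frac{2s}{k}\sum_\bv\frac{c(\bv)}{|K|^2}F(\bv\cdot q)\cos(kK\cdot q).
\]
We have $V_k\in\cV$, because $K\cdot q$ is a fixed linear function of $\bv\cdot q$. The difference $V_k-\frac12\Delta u_k$ is a bounded sum of zero mean, up to $O(1/k)$. Different frames do not interfere in the mean of $|\nabla u_k|^2$. So \eqref{eq:crit} holds with $d=2$, and
\[
-Y=\sum_\Gr\frac{c(\Gr)^2}{\kappa^T\Gr\kappa}\,W_\Gr[F^2]\in\cV .
\]
The quadratic forms $\kappa^T\Gr\kappa$ have the same diagonal, so no two are proportional. Each is non-negative, hence either irreducible over $\mathbb R$ or the square of a linear form. They are therefore pairwise coprime, and their reciprocals are linearly independent functions of $\kappa$. Since the admissible $\kappa$ are dense, linear combinations isolate each $W_\Gr[F^2]$ with $c(\Gr)\ne0$. By polarisation, squares span all test functions. This proves the claim.

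\paragraph{Step 4: extending a frame.}
Let $\Gr=\Gr(\bv_*)$ be available, and let $v_*\in\cR$ be non-orthogonal to some member of $\bv_*$. We claim that the Gram matrix of $(\bv_*,v_*)$ is available.

Choose rationally independent $\kappa_1,\dots,\kappa_l,\theta$ with $K(\bv_*)\cdot v_*\ne0$. For test functions $F$ and $f$ and a real $t$, put $\phi=\phi_0+t\phi_1$, where
\[
\phi_0=\sum_{\bv:\ \Gr(\bv)=\Gr}F(\bv\cdot q)\sin\big(K(\bv)\cdot z\big),\qquad
\phi_1=\sum_{v\in\cR}f(v\cdot q)\sin(\theta v\cdot z).
\]
Denote the individual terms of $\phi$ by $\phi^\ell$, and set
\[
u^\ell=sk^{-1/2}\phi^\ell(q,kq),\qquad V_k=\tfrac12\sum_\ell\big(\Delta u^\ell+|\nabla u^\ell|^2\big).
\]
The Laplacian and squared gradient of a function of $\bv\cdot q$ involve $\bv$ only through $\bv\cdot q$ and $\Gr(\bv)$. Hence $V_k$ is the sum of a potential $W_\Gr[\,\cdot\,]$ and a pair potential, and lies in $\cV$.

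The cross terms left out of $V_k$ are governed by
\[
Z=-\tfrac12\sum_{\ell\ne\ell'}\nabla_z\phi^\ell\cdot\nabla_z\phi^{\ell'} .
\]
Two distinct terms have the same frequency up to sign only if they belong to opposite frames, and then their supports are disjoint. Thus $\langle Z\rangle=0$. Let $\zeta$ be the sum of zero mean that solves $\Delta_z\zeta=2Z$, and put
\[
u_k=sk^{-1/2}\phi+s^2k^{-1}\zeta .
\]
The terms of order $k$ cancel, leaving
\[
V_k-\tfrac12\Delta u_k-\tfrac12|\nabla u_k|^2
=-s^3k^{1/2}\,\nabla_z\phi\cdot\nabla_z\zeta-\tfrac12s^4|\nabla_z\zeta|^2+T+O(k^{-1/2}).
\]
Here $T$ comes from terms with one derivative on an amplitude, and it has zero mean for the same reason as $Z$.

Each frequency of $\nabla_z\phi\cdot\nabla_z\zeta$ is a sum of three frequencies of $\phi$. An odd number of these comes either from $\phi_0$ or from $\phi_1$, so the sum is non-zero by (R1) and (R2). The term of order $k^{1/2}$ therefore has form norm $O(k^{-1/2})$. Multiplying by $e^{2u_k}=1+2sk^{-1/2}\phi+O(1/k)$, we obtain \eqref{eq:crit} with $d=4$ and
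\begin{equation}\label{eq:Y}
Y=-\tfrac12\langle|\nabla_z\zeta|^2\rangle-2\langle\phi\,\nabla_z\phi\cdot\nabla_z\zeta\rangle
=-\tfrac12\langle|\nabla_z\zeta|^2\rangle+2\langle\phi^2Z\rangle .
\end{equation}

This is a polynomial in $t$ with values in $\cV$, so its $t^2$ coefficient lies in $\cV$. Write $Z=Z_0+tZ_1+t^2Z_2$, and similarly for $\zeta$. Then $Z_1=-\nabla_z\phi_0\cdot\nabla_z\phi_1$, and the coefficient is
\[
-\tfrac12\langle|\nabla_z\zeta_1|^2\rangle-\langle\nabla_z\zeta_0\cdot\nabla_z\zeta_2\rangle
+2\langle\phi_0^2Z_2\rangle+2\langle\phi_1^2Z_0\rangle-\langle\nabla_z\phi_0^2\cdot\nabla_z\phi_1^2\rangle .
\]
In each of the last four terms, one factor has frequencies built from $\kappa$ and the other from $\theta$. By (R2) the mean factorises, and in each case one of the factors has zero mean. Only the first term survives.

The frequencies of $Z_1$ are $\pm K(\bv)\pm\theta v$. They determine $\bv$ and $v$ up to signs, and terms with different signs have disjoint supports. The first term is therefore $-\sum_{\bv,v}c(\bv,v)F(\bv\cdot q)^2f(v\cdot q)^2$, where
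\[
c(\bv,v)=\frac{\theta^2}{4}(K\cdot v)^2\Big[\frac1{|K+\theta v|^2}+\frac1{|K-\theta v|^2}\Big]
\]
if $\Gr(\bv)=\Gr$, and $c=0$ otherwise. This weight depends only on the Gram matrix of $(\bv,v)$, and $c(\bv_*,v_*)>0$. By polarisation and closedness of $\cV$, the product $F^2f^2$ can be replaced by any test function of $l+1$ variables. Step 3 now proves the claim.

\paragraph{Step 5: reaching all atoms.}
The frame
\[
\bv_0=(v_{11};\ v_{12},\dots,v_{1\Nu};\ v_{21},\dots,v_{\Nd1})
\]
is a basis of $X$, and none of its members is orthogonal to $v_{11}$. By Step 4 its Gram matrix $\Gr_0$ is available.

We check that every frame with this Gram matrix has the form $\gamma\bv_0$ with $\gamma\in G$. After applying an element of $G$, its first vector is $v_{11}$. The remaining vectors are distinct and have positive scalar products with $v_{11}$. By \eqref{eq:gram} they exhaust the two families $\{v_{1j}\}_{j>1}$ and $\{v_{i1}\}_{i>1}$. For $\mu\ne1$ these scalar products tell the families apart, so the frame is obtained from $\bv_0$ by permuting like atoms. For $\mu=1$, two of the vectors are orthogonal exactly when they lie in different families. The families are then either preserved or interchanged. An interchange requires $\Nd=\Nu$ and is realised by flavour exchange followed by inversion.

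Consequently $W_{\Gr_0}[F]=\sum_{\gamma\in G}A\circ\gamma$ with $A(q)=F(\bv_0\cdot q)$. Here $A$ is an arbitrary test function on the open set $\{q:\bv_0\cdot q\in(0,r_0)^{N-1}\}$. Choose a point of this set off the contact planes and with trivial stabiliser in $G$. A small ball around it serves as $B$, and Proposition~\ref{prop:transfer} is proved.

\section{Spectrum of the Hamiltonian}\label{sec:spectrum}

With Proposition~\ref{prop:transfer} at hand, degeneracies are removed by the classical argument of \cite{Albert}.

\begin{proposition}\label{prop:simple}
For every $n$, the set $\mathcal S_n$ of those $w$ for which $E_1<\dots<E_{n+1}$ is open and dense in $\mathcal W$.
\end{proposition}

\begin{proof}
Openness follows from continuity of the eigenvalues. Suppose that a degenerate level at $w_0$ does not split for any nearby $w$. Proposition~\ref{prop:transfer} with $\Phi$ of kind (A) shows that it does not split under small $V\in\cV_B$ either. Let $\psi_a,\psi_b$ be two orthogonal eigenfunctions of this level, chosen as in Sec.~\ref{sec:com}. First-order perturbation theory gives $\int V(\psi_a^2-\psi_b^2)=0$ for all $V\in\cV_B$. The squares are $G$-invariant, so $\psi_a^2=\psi_b^2$ on $B$. One of the eigenfunctions $\psi_a\pm\psi_b$ then vanishes on an open set, which is impossible.

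Every degenerate level can thus be split by an arbitrarily small change of $w$. Small changes keep existing gaps open, so finitely many of them lead into $\mathcal S_n$.
\end{proof}

For the matrix elements we need the response of the eigenfunctions to a fast oscillation. Let $w_0\in\mathcal S_n$ and $V\in\cV_B\cap\mathcal U$, where $\mathcal U$ is chosen as for kind (B). Write $H=H(V)$, and let $R_a$ be its reduced resolvent at $E_a$, $a\le n$. The signs of the $\psi_a$ are chosen continuously on $\mathcal U$. Take a point $q_0\in B$, a unit vector $\xi$, and $A\in C_c^\infty(B)$ equal to one near $q_0$. A dot will denote the derivative with respect to $V$ in the direction
\[
W=\sum_{\gamma\in G}\big(Ae^{ik\xi\cdot q}\big)\circ\gamma ,
\]
extended linearly to complex directions.

\begin{lemma}\label{lem:wkb}
As $k\to\infty$, the numbers $\dot E_a$ and $\dot\cI^{(m)}_{ab}$ decay faster than any power of $k$. Near $q_0$ there is an asymptotic expansion
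\begin{equation}\label{eq:wkb}
\dot\psi_a\sim-e^{ik\xi\cdot q}\sum_{j\ge0}k^{-2-j}D_j\psi_a .
\end{equation}
The differential operators $D_j$ do not depend on $a$, and $D_j=2(2i\partial_\xi)^j$ plus terms of order less than $j$. In particular $D_0=2$, $D_1=4i\partial_\xi$ and $D_2=-8\partial_\xi^2$.
\end{lemma}

\begin{proof}
We have $\dot E_a=\int W\psi_a^2$ and $\dot\psi_a=-R_aW\psi_a$. Thus $\dot E_a$ and $\dot\cI^{(m)}_{ab}$ are integrals of $W$ against functions that are smooth on the images of $B$. They decay rapidly.

Substituting $\dot\psi_a=-e^{ik\xi\cdot q}\varphi$ on $B$, we must solve
\[
\big(\tfrac12k^2-ik\partial_\xi+H-E_a\big)\varphi=A\psi_a
\]
up to a rapidly decaying error. For any differential operator $D$ one has $(H-E_a)D\psi_a=[H,D]\psi_a$. The formal solution is therefore $\varphi=\sum_jk^{-2-j}D_j\psi_a$, with
\[
D_{-1}=0,\qquad D_0=2A,\qquad D_j=2i\partial_\xi D_{j-1}-2[H,D_{j-2}].
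\]
This recursion does not contain $a$. The commutator has order at most $j-1$, which gives the stated leading term.

Truncate the series and extend it to the images of $B$ with the symmetry of $\psi_a$. The residual is smaller than any prescribed power of $k$ if enough terms are kept, and the overlap with $\psi_a$ decays rapidly. Boundedness of $R_a$ gives the same bound on the error in $Q$. Interior elliptic estimates make it pointwise at the cost of a fixed power of $k$.
\end{proof}

The next lemma allows us to differentiate a pointwise identity with respect to a single eigenfunction. The reduction to derivatives at one point is in the spirit of \cite{Morozov}.

\begin{lemma}\label{lem:peel}
Let $P(q;z_1,\dots,z_n)$ be a polynomial in the $z_a$, the $E_a$ and the $\cI^{(m)}_{ab}$, with coefficients that are fixed smooth functions of $q\in B$. Suppose that $P(q;\psi_1(q),\dots,\psi_n(q))=0$ on $B$ for all $V\in\cV_B\cap\mathcal U$. Then the same holds for each $\partial P/\partial z_b$.
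\end{lemma}

\begin{proof}
Let $T_b$ be the value of $\partial P/\partial z_b$ at $q_0$, and put $\Psi=\sum_bT_b\psi_b$. Differentiate the identity in the direction $W$. By Lemma~\ref{lem:wkb}, $(D_j\Psi)(q_0)=0$ for all $j$ and $\xi$. Induction on $j$ shows that all derivatives of $\Psi$ vanish at $q_0$. Hence
\[
0=(H^j\Psi)(q_0)=\sum_bE_b^{\,j}\,T_b\,\psi_b(q_0)\qquad\text{for all }j\ge0 .
\]
The $E_b$ are distinct, so $T_b\psi_b(q_0)=0$ for each $b$. By unique continuation $\psi_b\ne0$ on a dense subset of $B$, and the claim follows by continuity in $q_0$.
\end{proof}

\section{Two-body correlations}\label{sec:corr}

\paragraph{Proof of the theorem.}
On $\mathcal S_n$ the symmetry types of $\psi_1,\dots,\psi_n$ are locally constant. Fix them, and fix a non-zero rational polynomial in the corresponding energies and allowed matrix elements. Let $\Phi$ be the product of its images under all sign changes of the $\psi_a$. There are countably many such choices. By Proposition~\ref{prop:simple} it suffices to show that no such $\Phi$ vanishes for all $w$ near some $w_0\in\mathcal S_n$.

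Suppose that one does. By Proposition~\ref{prop:transfer}, a non-zero polynomial in the $E_a$ and the allowed $\cI^{(m)}_{ab}$ vanishes for all $V\in\cV_B\cap\mathcal U$. Choose such a polynomial $P$ of least degree. We shall show that all its first partial derivatives also vanish there, which is a contradiction.

Write its differential as
\[
dP=\sum_ac_a\,dE_a+\sum_m\sum_{a,b}\alpha^{(m)}_{ab}\,d\cI^{(m)}_{ab},
\]
where $\alpha^{(m)}$ is symmetric and vanishes on elements that are not allowed. Define
\[
M_{ab}(q)=\sum_m\alpha^{(m)}_{ab}\hat\cI^{(m)}(q),\qquad
\chi_a=c_a\psi_a-2R_a\sum_bM_{ab}\psi_b .
\]
The derivative of $P$ in any direction $W\in\cV_B$ equals $\int W\sum_a\psi_a\chi_a$. Each $\chi_a$ has the same symmetry as $\psi_a$. Hence, for every $V\in\cV_B\cap\mathcal U$,
\begin{equation}\label{eq:first}
\sum_a\psi_a\chi_a=0\qquad\text{on }B .
\end{equation}
Moreover,
\begin{equation}\label{eq:chi}
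(H-E_a)\chi_a=\sum_bS_{ab}\psi_b,\qquad S_{ab}=-2M_{ab}+\lambda_a\delta_{ab}=S_{ba},
\end{equation}
with constants $\lambda_a=2\sum_{m,b}\alpha^{(m)}_{ab}\cI^{(m)}_{ab}$.

Now differentiate \eqref{eq:chi} in the oscillating direction of Lemma~\ref{lem:wkb}. The numbers $c_a$, $\alpha^{(m)}_{ab}$ and $\lambda_a$ are polynomials in energies and matrix elements, so their derivatives decay rapidly. Up to rapidly decaying terms,
\[
(H-E_a)\dot\chi_a=-W\chi_a+\sum_bS_{ab}\dot\psi_b,\qquad\langle\psi_a|\dot\chi_a\rangle=0 .
\]
The construction in the proof of Lemma~\ref{lem:wkb} gives $\dot\chi_a\sim-e^{ik\xi\cdot q}\sum_jk^{-2-j}\varphi_j$. Near $q_0$ one finds $\varphi_0=2\chi_a$, $\varphi_1=4i\partial_\xi\chi_a$ and
\[
\varphi_2=-8\partial_\xi^2\chi_a-4(H-E_a)\chi_a+4\sum_bS_{ab}\psi_b=-8\partial_\xi^2\chi_a .
\]
The terms of order $k^{-4}$ in the derivative of \eqref{eq:first} therefore give
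\begin{equation}\label{eq:second}
\sum_a\big(\chi_a\partial_\xi^2\psi_a+\psi_a\partial_\xi^2\chi_a\big)=0\qquad\text{on }B,\text{ for every }\xi .
\end{equation}

Consider on $B\times B$ the function
\[
\Lambda(q,q')=\sum_a\big[\psi_a(q)\chi_a(q')+\chi_a(q)\psi_a(q')\big],
\]
and put $\eta=q-q'$, $\bar q=(q+q')/2$. It is even in $\eta$, so \eqref{eq:first} and \eqref{eq:second} imply $\Lambda=O(|\eta|^4)$. With $U$ the smooth potential of $H$ on $B$,
\[
(H_q-H_{q'})\Lambda=-\nabla_{\bar q}\cdot\nabla_\eta\Lambda+\big[U(q)-U(q')\big]\Lambda=O(|\eta|^3).
\]
On the other hand, \eqref{eq:chi} and the symmetry of $S$ give
\[
(H_q-H_{q'})\Lambda=\sum_{a,b}\big[S_{ab}(q)-S_{ab}(q')\big]\psi_a(q)\psi_b(q').
\]
The term linear in $\eta$ must vanish, so
\[
\sum_{a,b}(\nabla M_{ab})\,\psi_a\psi_b=0\qquad\text{on }B .
\]
This holds for all $V\in\cV_B\cap\mathcal U$. Two applications of Lemma~\ref{lem:peel} yield $\nabla M_{ab}=0$ on $B$. Since the $\hat\cI^{(m)}$ and the constant function are linearly independent, all $\alpha^{(m)}_{ab}$ vanish.

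Equation \eqref{eq:first} then becomes $\sum_ac_a\psi_a^2=0$. Two more applications of Lemma~\ref{lem:peel} give $c_a=0$. This contradicts the choice of $P$ and completes the proof. \hfill$\square$

\medskip
The conclusion survives when the interaction is tuned. If it holds for $(g,w)$, then it holds for $(g',w)$ with all but countably many $g'$, and for $(g,\lambda w)$ with all but countably many $\lambda$. Indeed, along either line the operators form a self-adjoint analytic family of type (B) in Kato's sense, with compact resolvent. In each symmetry class such a family has a complete system of eigenvalues and eigenfunctions that are analytic on the whole real line \cite[Ch.~VII]{Kato}. Each of the countably many polynomials is then an analytic function of the parameter that is non-zero at one point.

\paragraph{Reading the state from the pair density.}
We assume that the Hamiltonian is known. Let $\varrho$ be the internal density matrix, obtained by tracing out the centre of mass, and suppose that it has finite mean energy. The two motions may be entangled. In the symmetric case we also assume, in parts (ii) and (iii) below, that $\varrho$ commutes with the product $\Sigma$ of inversion and flavour exchange. This cannot be avoided, because $\varrho$ and $\Sigma\varrho\Sigma$ give the same distribution of $x-y$ at all times.

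\begin{corollary}
Let $w$ be as in the theorem.
\begin{itemize}
\item[(i)] The spectrum of $\hat H$ is simple, and each of its eigenstates is identified by two numbers, $\cI$ and $\int C(x,y)x^2\,dx\,dy$.
\item[(ii)] The functions $\cI^{(1)}(t)$ and $\cI^{(2)}(t)$, $t\ge0$, determine all off-diagonal elements $\varrho_{ab}$. They distinguish any two pure internal states. For pure states of definite parity, $\cI(t)$ alone suffices.
\item[(iii)] Together with the time averages of $\cI^{(2)},\dots,\cI^{(2s+1)}$, they distinguish any two mixed states that each occupy at most $s$ levels. The occupied levels need not be known.
\end{itemize}
\end{corollary}

\begin{proof}
(i) No difference $E_a-E_b$ with $a\ne b$ is an integer. The total energies $E_a+\nu_1+\frac12$ are thus distinct, and each eigenstate is a product. The value $\cI=\cI^{(2)}_{aa}$ fixes $a$. Then $\nu_1$ follows from
\[
\frac1{\Nd\Nu}\int C(x,y)\,x^2\,dx\,dy=\frac{\nu_1+\frac12}{M}+\langle\psi_a|(x_1-R)^2|\psi_a\rangle .
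\]

(ii) We have
\[
\cI^{(m)}(t)=\sum_{a,b}\varrho_{ab}\,\cI^{(m)}_{ba}\,e^{-i(E_a-E_b)t}.
\]
The partial sums over $a,b\le n$ converge uniformly in $t$, since the energy is finite and $\hat\cI^{(m)}$ is form-bounded. By the theorem the frequencies with $a\ne b$ are distinct and non-zero, and no allowed element vanishes. Therefore
\begin{equation}
\varrho_{ab}=\frac1{\cI^{(m)}_{ba}}\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\cI^{(m)}(t)\,e^{i(E_a-E_b)t}\,dt\qquad(a\ne b),
\end{equation}
with $m=2$ for equal parities and $m=1$ for opposite parities. In the symmetric case this covers all pairs with the same eigenvalue of $\Sigma$, and the other $\varrho_{ab}$ vanish by assumption.

For a pure state, the off-diagonal elements show whether more than one level is occupied, and if so, which ones. A single occupied level is identified by $\cI$. For two levels, the populations follow from normalisation and the time average $\varrho_{aa}\cI^{(2)}_{aa}+\varrho_{bb}\cI^{(2)}_{bb}$, because $\cI^{(2)}_{aa}\ne\cI^{(2)}_{bb}$. For three or more, $\varrho_{aa}=\varrho_{ab}\varrho_{ca}/\varrho_{cb}$ with distinct occupied levels $a,b,c$.

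(iii) The time average of $\cI^{(m)}$ is $\sum_a\varrho_{aa}\cI^{(m)}_{aa}$. The two states together occupy levels from a set of size $2s$. On this set the matrix $(\cI^{(m)}_{aa})$, $m=2,\dots,2s+1$, has algebraically independent entries and hence a non-zero determinant. Equal averages thus imply equal populations.
\end{proof}

\paragraph{The pure contact force.}
The point $w=0$ can be exceptional, for every value of $g$. In each example below, two orthogonal internal eigenstates have the same energy, the same parity and the same $\cI$.

Let $\mu=1$ and $N\ge3$. The totally antisymmetric oscillator states vanish on the contact planes and are eigenstates for all $g$ \cite{Girardeau}. In such a state all pairs of atoms are equivalent, and $\langle|q|^2\rangle=E$ by the virial theorem. Hence
\[
\cI=\frac{2\Nd\Nu}{N-1}\,E .
\]
These levels can be degenerate. Let $p_j$ be the $j$-th power sum of the $N$ creation operators measured from their mean. Applying $p_2^3$ and $p_3^2$ to the lowest totally antisymmetric state gives two independent states of the same energy.

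A similar coincidence occurs for unequal masses, through the kaleidoscopic geometry studied in \cite{Harshman}. Take $\Nd=1$ and $\Nu=2$, and suppose that $\beta=\arccos[\mu/(1+\mu)]$ is a rational multiple of $\pi$. Measure the polar angle $\vartheta$ in the plane $X$ from the line $y_1=y_2$. The contact lines lie at $\vartheta=(\pi\pm\beta)/2$. For a suitable integer $j_0\ge2$, the oscillator states with angular factor $\sin j\vartheta$, $j\in j_0\mathbb N$, vanish on both lines. With radial number $n_r$ their energy is $2n_r+j+1$, so the states $(n_r,j)=(j_0,j_0)$ and $(0,3j_0)$ are degenerate. The function $\hat\cI^{(2)}$ is a combination of $|q|^2$ and $|q|^2\cos2\vartheta$, and the second has zero mean in both states. Their values of $\cI$ therefore coincide.

\section{Conclusions}\label{sec:concl}

We have shown that the invariant of \cite{PGS} is a complete label of the internal eigenstates for a generic short-range interspecies interaction. This holds for any particle numbers, mass ratio and contact coupling. One further moment of the same pair density gives the excitation of the centre of mass. Under the static Hamiltonian, the history of the distance distribution determines pure internal states and mixed states on finitely many levels. All of this follows from the algebraic independence of the energies and matrix elements, which we obtained by varying a pair potential only.

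The results are statements of uniqueness. They give no lower bound on the separation between the values of $\cI$, and hence no estimate of the required precision or observation time. For mixed states on infinitely many levels we recover the coherences but not the populations. Finally, the strictly zero-range model fails to have the labelling property at the mass ratios described above. Whether it has this property for almost all $\mu$ and $g$ remains open.

\end{document}
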